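# AN ELEMENTARY COMPUTATION OF THE BIERI-NEUMANN-STREBEL INVARIANT OF A GRAPH GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract**

Meier and VanWyk proved that a character of a graph group represents a point of $\Sigma^1$ exactly when its living subgraph is connected and dominating. For a rational character, the same condition decides whether the kernel is finitely generated. We derive both statements from two short lemmas about the Cayley graph. One follows lines through a slab, and the other counts edges modulo 2. The proofs use only the defining presentation.

## *Introduction*

The invariant $\Sigma^1(G)$ of a finitely generated group $G$ records the non-zero homomorphisms $\chi:G\to\mathbb R$ for which the part of the Cayley graph where $\chi\ge 0$ is connected. It comes from the work of Bieri, Neumann and Strebel [3], whose main theorem says that it determines which subgroups containing $[G,G]$ are finitely generated.

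The *graph group*, or right-angled Artin group, of a finite simplicial graph $\mathcal G$ with vertex set $V$ is
$$G\mathcal G=\langle\, V \mid uv=vu \text{ whenever } u \text{ and } v \text{ are adjacent}\,\rangle .$$
The vertices on which $\chi$ is non-zero span the *living subgraph* $\mathcal L(\chi)$. This subgraph is *dominating* if every vertex outside it has a neighbor in it. We give new proofs of the two forms of the main result of Meier and VanWyk [9, Theorems 4.1 and 6.1].

**Theorem 3.1.** *A character $\chi$ of $G\mathcal G$ represents a point of $\Sigma^1(G\mathcal G)$ if and only if $\mathcal L(\chi)$ is connected and dominating.*

**Theorem 4.1.** *A character $\chi$ of $G\mathcal G$ with infinite cyclic image has finitely generated kernel if and only if $\mathcal L(\chi)$ is connected and dominating.*

Several proofs are known. The original one studies minimal paths by means of a complete rewriting system. The shortest later ones that we know of draw on the general theory of $\Sigma^1$. For sufficiency, Strebel [11, Theorem B1.17] pieces together the invariants of the abelian subgroups given by the edges of $\mathcal G$. Koban, McCammond and Meier [7, Lemma 1.9] need only a few lines, but they start from Brown's characterization of $\Sigma^1$ by actions on $\mathbb R$-trees [4]. For necessity, one customarily passes to a quotient which is a non-trivial free product, and uses the fact that such a group has empty invariant. The statement about kernels then requires the theorem of [3] as well.

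Kernels have also been treated directly, by Reidemeister-Schreier rewriting in [6] and, in the infinitely generated case, by Bass-Serre theory in [1]. The higher invariants are computed in [8] and [5].

The proof given here needs none of these tools. It uses no normal form, even for free products, and it never changes the group or enlarges the generating set. It treats rational and irrational characters alike, and one count deals with the failure of connectedness and the failure of domination. Since the lemmas apply to slabs of finite width, they give the statement about kernels without appeal to [3].

Some of the ideas have precedents. Sliding along a commuting living generator already occurs in [9]. The way connectedness and domination enter Lemma 2.1 is modeled on [7, Lemma 1.9], with components of a slab in place of axes in a tree. Studying the kernel through its action on a slab is the method of Bestvina and Brady [2]. The commutators in Lemma 2.2 are suggested by the free product argument, and the parity count is of the kind familiar from hyperplanes in cube complexes [10].

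Section 1 fixes notation and section 2 contains the two lemmas. The theorems are deduced in sections 3 and 4.

## 1. *Characters and the Cayley graph*

Write $G=G\mathcal G$. The Cayley graph $\mathcal C$ has vertex set $G$, with an edge labeled $v$ from $g$ to $gv$ for each $g\in G$ and $v\in V$. Paths may traverse edges in either direction.

A *character* is a non-zero homomorphism $\chi:G\to\mathbb R$, and it is *rational* if its image is infinite cyclic. The classes $[\chi]$ of characters under multiplication by positive scalars form the sphere $S(G)$. We call $\chi(g)$ the *height* of $g$. A generator $v\in V$ is *living* if $\chi(v)\neq0$ and *dead* otherwise.

**Definition.** For $0<T\le\infty$, the *slab* $\mathcal C_T$ is the full subgraph of $\mathcal C$ on the vertices with height in $[0,T)$. The invariant $\Sigma^1(G)$ is the set of $[\chi]$ for which $\mathcal C_\infty$ is connected.

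Replacing a generator by its inverse changes neither the form of the presentation, nor the underlying graph of $\mathcal C$, nor $\mathcal L(\chi)$. Given $\chi$, we may therefore assume that
$$\chi(v)\ge 0\quad\text{for all } v\in V .$$
We put $M=\max_{v\in V}\chi(v)$, so that $M>0$.

## 2. *Lines and squares*

**Lemma 2.1.** *If $\mathcal L(\chi)$ is connected and dominating, then $\mathcal C_T$ is connected whenever $2M\le T\le\infty$.*

*Proof.* Let $g\in G$ and let $a$ be a living generator. The heights along the line $(ga^n)_{n\in\mathbb Z}$ increase in steps of $\chi(a)\le M$. So the line has a vertex with height in $[0,M)$, and its vertices in $\mathcal C_T$ are consecutive. Hence it meets exactly one component of $\mathcal C_T$, which we call $c(g,a)$. Two rules hold for every $g\in G$.

(1) *If $v\in V$ commutes with $a$, then $c(gv,a)=c(g,a)$.* Choose $ga^n$ with height in $[0,M)$. The edge from $ga^n$ to $ga^nv=gva^n$ lies in $\mathcal C_T$ and joins the two lines.

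(2) *If $a$ and $b$ are living and adjacent, then $c(g,a)=c(g,b)$.* Choose $ga^n$ in $\mathcal C_T$. Its component is both $c(g,a)$ and $c(ga^n,b)$, and the latter equals $c(g,b)$ by $|n|$ applications of (1).

Since $\mathcal L(\chi)$ is connected, (2) shows that $c(g,a)=c(g)$ does not depend on $a$. Since $\mathcal L(\chi)$ is dominating, each $v\in V$ commutes with some living generator, so (1) gives $c(gv)=c(g)$. Thus $c$ is constant on $G$. Every vertex $g$ of $\mathcal C_T$ lies in $c(g)$, so there is only one component. $\square$

**Lemma 2.2.** *Suppose that $\mathcal L(\chi)$ is disconnected or is not dominating. Then there are $a,b\in V$, with $a$ living, such that for each $n\ge1$ every path in $\mathcal C$ from $1$ to $a^{-n}ba^nb^{-1}$ has a vertex of height $-n\chi(a)$.*

*Proof.* If $\mathcal L(\chi)$ is disconnected, let $B$ be the vertex set of one of its components. Otherwise let $B$ consist of a single dead vertex with no living neighbor. In either case we can choose $b\in B$ and a living $a\notin B$. Put $r=-n\chi(a)<0$. *Mark* an edge of $\mathcal C$ if its label is in $B$ and at least one of its ends has height $r$.

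For adjacent $u,v\in V$ and any $g\in G$, the square with corners $g,\ gu,\ guv,\ gv$ has an even number of marked sides:

- If neither label is in $B$, no side is marked.
- If just one label is in $B$, say $u$, then $v$ is dead by the choice of $B$. The two sides labeled $u$ therefore lie at the same heights, so both or neither are marked.
- If both labels are in $B$, then both are living, so no side has both ends at height $r$. The number of marked sides is then twice the number of corners of height $r$.

Two words representing the same element of $G$ differ by insertions and deletions of subwords $vv^{-1}$, $v^{-1}v$ and relators $uvu^{-1}v^{-1}$. On the corresponding paths from $1$, each such move inserts or deletes a backtrack or the boundary of a square. So the parity of the number of steps that a path from $1$ takes along marked edges depends only on its endpoint.

The path spelled by $a^{-n}ba^nb^{-1}$ has two edges with label in $B$. The first starts at height $r$ and is marked. The second has its ends at heights $\chi(b)\ge0$ and $0$, and is not marked. Every path from $1$ to this element therefore uses a marked edge, and so has a vertex of height $r$. $\square$

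## 3. *The invariant $\Sigma^1(G\mathcal G)$*

**Theorem 3.1.** (Meier, VanWyk) *A character $\chi$ of $G\mathcal G$ represents a point of $\Sigma^1(G\mathcal G)$ if and only if $\mathcal L(\chi)$ is connected and dominating.*

*Proof.* If the condition holds, apply Lemma 2.1 with $T=\infty$. If it fails, Lemma 2.2 gives a vertex $a^{-1}bab^{-1}$ of height $0$ which cannot be joined to $1$ in $\mathcal C_\infty$. $\square$

The simplicial description in [9, Theorem 5.1] follows at once. The hyperplanes $\chi(v)=0$, for $v\in V$, cut $S(G\mathcal G)$ into open simplices, one for each non-zero pattern of signs. All characters in an open simplex $\sigma$ have the same living subgraph $\mathcal L(\sigma)$.

**Corollary 3.2.** *The set $\Sigma^1(G\mathcal G)$ is the union of the open simplices $\sigma$ for which $\mathcal L(\sigma)$ is connected and dominating.* $\square$

## 4. *Infinite cyclic quotients*

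**Theorem 4.1.** (Meier, VanWyk) *A character $\chi$ of $G\mathcal G$ with infinite cyclic image has finitely generated kernel if and only if $\mathcal L(\chi)$ is connected and dominating.*

*Proof.* ($\Rightarrow$): Choose a finite generating set for $\ker\chi$ which is closed under inversion, and a path from $1$ to each of its elements. These finitely many paths stay above some height $-R$. Translation by $\ker\chi$ preserves heights, so by concatenating translates we can join $1$ to any element of $\ker\chi$ while staying above $-R$. This applies to all the commutators $a^{-n}ba^nb^{-1}$. If the condition failed, it would contradict Lemma 2.2 as soon as $n\chi(a)>R$.

($\Leftarrow$): We apply Schreier's argument in a slab. Rescale $\chi$ so that its image is $\mathbb Z$, and choose $t\in G$ of height $1$. Let $H\le\ker\chi$ be generated by the finitely many elements
$$x_{i,v}=t^{\,i}\,v\,t^{-i-\chi(v)}\qquad (v\in V,\ \ i\in\mathbb Z,\ \ 0\le i<2M-\chi(v)).$$
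Put $\rho(g)=gt^{-\chi(g)}$. For each edge of $\mathcal C_{2M}$, from $g$ to $gv$ say, we have $\rho(gv)=\rho(g)\,x_{\chi(g),v}$, and so $\rho(gv)H=\rho(g)H$. By Lemma 2.1 the slab $\mathcal C_{2M}$ is connected, so $\rho(g)H=\rho(1)H=H$ for all its vertices $g$. Each $g\in\ker\chi$ is such a vertex and satisfies $\rho(g)=g$. Hence $\ker\chi=H$. $\square$

**Example.** Let $\mathcal G$ be connected and let $\chi$ send every vertex to $1$, so that $\ker\chi$ is the group studied in [2]. Here $M=1$, and $t$ can be any vertex. The proof returns the familiar generating set $\{vt^{-1}: v\in V\}$. For a general rational character, generators of the same kind as the $x_{i,v}$, with a different transversal and range of indices, are found in [6].
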